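# Exact scrambling laws and energy diffusion in quantum spin glass chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain exact asymptotic solutions of the large-$N$ ladder equations for chains of Sachdev-Ye (SY) and spherical $p$-spin quantum dots, whose scrambling laws were previously known from numerical fits. Deep in the marginal spin glass phase, the SY Lyapunov exponent is $\lambda_L\simeq5\pi T^2/(6\sqrt3\,\tilde Jq_{\rm EA})$ for any spin $S$. In both chains the butterfly velocity $v_B$ vanishes linearly in $T$, and we determine its coefficient. At large spin, $v_B\propto T/\sqrt S$. These laws replace the fitted forms $v_B\simeq{\rm const}+aT^{1.7}$ and $v_B\propto S^{-1.7}$. In the SY paramagnet, $\lambda_L$ and $v_B$ are proportional to $\sqrt{S(S+1)}$ at small $S$ or high $T$. We also compute the energy diffusion constant of the glass and find $D_E\simeq v_B^2/4\lambda_L$.

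## 1. Introduction

The growth of an out-of-time-order correlator (OTOC) defines a rate $\lambda_L$ and a front speed $v_B$. In Sachdev-Ye-Kitaev (SYK) chains both are known exactly at low temperature. There $\lambda_L$ saturates the bound $2\pi T$ [2], $v_B\propto\sqrt T$, and $v_B^2/\lambda_L$ equals the energy diffusion constant [3]. Much less is known when replica symmetry is broken.

Venkata Lokesh, Bera and Banerjee [1] built chains from the SY model [4,5] and the quantum spherical $p$-spin model [6]. They computed $\lambda_L$ and $v_B$ numerically in the paramagnetic (PM) and spin glass (SG) phases and fitted power laws. They left open an analytic solution of the SY kernel, the origin of the dependence on $S$, and the diffusion constant.

Earlier analytic work on these glasses concerns a single $p$-spin dot. Ref. [7] treated the cubic interaction perturbatively, reduced the kernel to a Pöschl-Teller problem, and found $\lambda_L\propto T^2$. Anous and Haehl [8] found $\lambda_L\simeq(5m/24)\,2\pi T$ in a strong-coupling scaling limit, where $m$ is the replica break point. The Pöschl-Teller idea and this formula for the $p$-spin dot are theirs. Separately, Chen, Gu and Lucas [9] bounded scrambling rates by the square root of a conserved density at infinite temperature.

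Our results are as follows.

1. We correct an on-site term in the spatial kernels printed in Ref. [1]. Throughout both phase diagrams, the growth rate at imaginary momentum is then unique, positive and convex.

2. We solve the two-component SY kernel deep in the SG phase, with no expansion in $1/S$. The law $\lambda_L\simeq(5m/24)\,2\pi T$ holds there at arbitrary strength of quantum fluctuations.

3. In the same limit we determine $v_B$ for both chains. It is linear in $T$, and the front is non-maximal.

4. In the SY paramagnet, $\lambda_L$ and $v_B$ vanish as $\sqrt S$ at fixed $T$. This explains why the extrapolation $S\to0$ in Ref. [1] did not reach $2\pi T$.

5. In the glass, $D_E\simeq v_B^2/4\lambda_L$, and $D_E$ stays finite and nonzero as $T\to0$.

| Regime | Fit in Ref. [1] | Asymptotic law |
|---|---|---|
| SY glass, low $T$ | $\lambda_L\sim T^{1\text{–}1.6}$ | $\lambda_L\propto T^2$ |
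| Both glasses, low $T$ | $v_B\simeq0.03+aT^{1.7}$ | $v_B\propto T$ |
| SY glass, large $S$ | $\lambda_L,v_B\sim S^{-1.7}$ | $\lambda_L\propto S^{-2}$, $v_B\propto S^{-1/2}$ |
| SY paramagnet, small $S$ | $\lambda_L\simeq{\rm const}+aS^{0.2\text{–}0.6}$ | $\lambda_L\propto S^{1/2}$ |

Results 1–4 are proved for solutions of the large-$N$ equations that satisfy the conditions in Sec. 2. As in Ref. [1], we take those equations and the existence of their solutions as given. Result 5 also uses standard transport formulas and the differentiation of an asymptotic expansion.

Sections 2 and 3 set up the saddle point and the kernel. Section 4 treats the Lyapunov exponent, and Sec. 5 the butterfly velocity and diffusion. The appendices contain the estimates.

## 2. Lattice models and their saddle points

Each dot $x$ contains $N$ spins with random all-to-all couplings of strength $J$ inside the dot and $J'$ to its neighbors [1]. The SY chain has $SU(M)$ Heisenberg couplings in the bosonic representation, with $M\to\infty$. The $p$-spin chain has three-spin couplings and a quantum parameter $\Gamma$. We set $\hbar$, $k_B$ and the lattice spacing to one, and define
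$$\tilde J^2=J^2+2J'^2,\qquad \alpha=2J'^2/\tilde J^2\in(0,1].$$
The number of real fields per flavor is $n_f=2$ for SY and $n_f=1$ for $p$-spin.

We choose signs so that the imaginary-time propagator $\mathcal G$ is positive. The self-energies derived in Ref. [1] are
$$\Sigma_x=\mathcal G_x\big[J^2\chi_x+J'^2(\chi_{x+1}+\chi_{x-1})\big],\quad \chi_x=\mathcal G_x(\tau)\mathcal G_x(-\tau)\qquad\text{(SY)},\tag{2.1}$$
$$\Sigma_x=\tfrac32J^2\mathcal G_x^2+J'^2\sum_{x'=x\pm1}\big(\tfrac12\mathcal G_{x'}^2+\mathcal G_x\mathcal G_{x'}\big)\qquad(p\text{-spin}).\tag{2.2}$$

A uniform solution has the form $\mathcal G(\tau)=g+G(\tau)$. Here $g=\sqrt{q_{\rm EA}}$ for SY, $g=q_{\rm EA}$ for $p$-spin, and $g=0$ in the PM phase. The regular part is
$$G(\tau)=\int\frac{\rho(x)e^{-x\tau}}{1-e^{-\beta x}}\,dx\quad(0<\tau<\beta),\qquad G(z)=\int\frac{\rho(x)\,dx}{x-z}.\tag{2.3}$$
Let $r$ be the Lagrange multiplier and $\Sigma(z)$ the regular self-energy. Then:

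- For SY, $G^{-1}=r-z-\Sigma$, with $\mathcal G(0^+)=S+1$ and $\mathcal G(0^-)=S$.
- For $p$-spin, $G^{-1}=r-z^2/\Gamma-\Sigma$, with $\rho$ odd and $\mathcal G(0)=1$.

We consider solutions for which $G$ and $\Sigma$ are continuous up to the real axis and vanish at infinity, and $\nu(x)=\rho(x)/x>0$ for $x\neq0$. No uniformity in $T$ and no particular low-frequency form is assumed.

*Spin glass phase.*— Marginality [1,5,6] fixes $G_0\equiv G(z=0)=(3\tilde J^2g^{n_f})^{-1/2}$. We introduce a frequency scale and a dimensionless coupling,
$$\Omega=\sqrt3\,\tilde Jg,\quad\epsilon=\frac1g\quad\text{(SY)};\qquad \Omega=\sqrt{\Gamma/G_0},\quad\epsilon=\frac{G_0\Omega}{2g}\quad(p\text{-spin}).\tag{2.4}$$
In both models the break point is $m=2\epsilon T/\Omega$.

In *reduced units*, $T$ and $z$ are measured in units of $\Omega$, and $G(z)$ in units of $G_0$. An overbar reverses the sign of the argument. Both Dyson equations become
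$$\frac1G+\frac23G+\frac13\bar G=2-h,\qquad h(z)=z^d+\Pi(z)-\Pi(0),\tag{2.5}$$
$$\Pi(\tau)=\frac\epsilon3\big(G^2+2G\bar G\big)(\tau)+\frac{\epsilon^2}3\big(G^2\bar G\big)(\tau).\tag{2.6}$$
For SY, $d=1$. For $p$-spin, $d=2$ and the last term of (2.6) is absent. We write $\sigma$ for the spectral function of $\Pi$, and $\Pi(0)$ always means $\Pi(z=0)$.

The *deep SG limit* is any sequence of marginal solutions with $T/\Omega\to0$ along which the frozen fraction does not vanish. Precisely, we require $g\ge c(S+1)$ for SY, and $g\ge c$ with $\Gamma$ bounded for $p$-spin. This includes $T\to0$ at fixed $S$ or $\Gamma$, and $S\to\infty$ at fixed $T$. Throughout, $c$ and $C$ denote positive constants that are uniform along the sequence, and $\simeq$ in our results means that the ratio tends to one.

## 3. Out-of-time-order correlator and ladder kernel

The Wightman function is
$$W(t)=\mathcal G(\beta/2+it)=g+w(t),\qquad w(\omega)=\frac{\pi\rho(\omega)}{\sinh(\beta\omega/2)}.$$
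The rung is the derivative of the self-energy with respect to $(W,W^*)$ [11]. At imaginary momentum $p=i\mu$, Eq. (2.1) gives
$$R(t)=\tilde J^2\begin{pmatrix}(1+s)|W|^2&sW^2\\ sW^{*2}&(1+s)|W|^2\end{pmatrix},\qquad s=1+\alpha(\cosh\mu-1).\tag{3.1}$$
Equation (2.2) gives the scalar rung $(1+2s)\tilde J^2W$. To treat both models together, we regard it as the symmetric sector of (3.1) with each quadratic factor replaced by $W$. The antisymmetric sector is smaller by the factor $1+2s$ and plays no role.

The diagonal on-site coefficients are $2J^2+2J'^2$ for SY and $3J^2+2J'^2$ for $p$-spin. Ref. [1] prints $2J^2+J'^2$ and $3J^2+J'^2$, which omit one of the two adjacent bonds. The printed kernels do not reduce to the single-dot kernel at $p=0$, whereas (3.1) does.

Let $\hat G={\rm diag}(G(z),G(-z))$ at $z=\omega+i\lambda/2$. A mode growing as $e^{\lambda t}$ satisfies $f=|\hat G|^2Rf$, where $\hat G$ multiplies in frequency and $R$ multiplies in time. The top of the spectrum is
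$$k(\lambda,\mu)=\sup_f\frac{\langle f,Rf\rangle}{\langle f,|\hat G|^{-2}f\rangle}=\|\hat GR\hat G\|.\tag{3.2}$$
The second equality holds because every entry of $R$ has a positive Fourier transform. The rate $\lambda(\mu)$ solves $k=1$, and $\lambda_L=\lambda(0)$.

*Convexity and uniqueness.*— The operator $\hat GR\hat G$ is analytic in $\mu$, and in $\lambda$ for ${\rm Re}\,\lambda>0$. An imaginary part of $\lambda$ translates $\omega$, which commutes with $R$. An imaginary part of $\mu$ cannot increase the norm, because $|s(\mu)|\le s({\rm Re}\,\mu)$ and the frequency kernel is positive.

Hadamard's three-lines theorem therefore makes $\ln k$ jointly convex in real $(\lambda,\mu)$. Since $k\to0$ as $\lambda\to\infty$, it is strictly decreasing in $\lambda$. Hence $\lambda(\mu)$ is unique and convex.

*Positivity.*— At $\lambda=\mu=0$, the Dyson equation shows that $f=\omega\,(w(\omega),w(-\omega))$ solves the ladder equation. Replacing $f$ by $|f|$ strictly increases the quotient (3.2). Thus $k(0^+,\mu)\ge k(0^+,0)>1$, so $\lambda(\mu)$ exists and is positive.

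*Upper bound for SY.*— Define $\mathcal J=\tilde J\sqrt{S(S+1)}$. By (2.3), $\mathcal G$ is log-convex, so
$$\mathcal G(\tau)\le(S+1)^{1-\tau/\beta}S^{\tau/\beta}.\tag{3.3}$$
This gives $\|R\|\le(1+2s)\mathcal J^2$. Also $\int|\rho|\le G(0^+)+G(0^-)\le2S+1$, so $|G(z)|\le2(2S+1)/\lambda$. In either phase and at every temperature,
$$\lambda(\mu)\le2(2S+1)\sqrt{1+2s}\;\mathcal J.\tag{3.4}$$

## 4. Lyapunov exponent

### 4.1 Spin glass phase

One further parameter of the saddle point enters. In reduced units it is
$$b=\frac{1-{\rm Re}\,G(2\pi iT)}{2\pi T}.$$
Appendix A shows that $b$ is the low-frequency slope of $\pi\rho$ and that $c\le b\le C$. As $\epsilon\to0$, it tends to $3/2$ for SY and to $1$ for $p$-spin.

**Theorem 1.** *In the deep SG limit of either chain, for $\mu^2=O(\epsilon T^2/\Omega^2)$,*
$$\lambda(\mu)\simeq\frac{5\pi}6\frac{\epsilon T^2}\Omega+D\mu^2,\qquad D=\frac{\alpha\Omega}{3b}.\tag{4.1}$$
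*In particular, for the SY chain,*
$$\lambda_L\simeq\frac{5\pi}{6\sqrt3}\,\frac{T^2}{\tilde Jq_{\rm EA}}=\frac{5m}{24}\,2\pi T.\tag{4.2}$$

*Proof.* We use reduced units and pass to a subsequence along which all bounded parameters converge. The static rung at $\mu=0$ is
$$E=\frac13\begin{pmatrix}2&1\\1&2\end{pmatrix}.$$
Let $1/(1+\ell(z))$ be the largest eigenvalue of $|\hat G|^2E$, with positive eigenvector $\mathbf n=(1+\eta,1-\eta)$. Then $|\hat G|^{-2}\ge(1+\ell)E$, with equality on $\mathbf n$.

Put $\theta=\pi Tt$, $\xi=\omega/\pi T$ and $\Delta=\pi b\epsilon T^2/6$. Appendix A proves, uniformly in $t$,
$$w(t)=\pi bT^2\big[{\rm sech}^2\theta+o(1)\big].\tag{4.3}$$
For $s-1=O(\Delta)$, the rung is therefore
$$R=E+\frac{s-1}3\begin{pmatrix}1&1\\1&1\end{pmatrix}+\Delta\,U(\theta)E+o(\Delta),\qquad U=12\,{\rm sech}^2\theta.\tag{4.4}$$

Fix $\lambda/\Delta>0$. Appendix B proves three facts about $\ell(\omega+i\lambda/2)$:

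- **(a)** On each bounded range of $\xi$, outside a set of vanishing length, $\ell=b\lambda+\Delta(4+\xi^2)+o(\Delta)$ and $\eta\to0$.
- **(b)** On each bounded range of $\xi$, $\ell\ge b\lambda-o(\Delta)$ uniformly.
- **(c)** For $|\omega|\ge2T$, $\ell\ge c\epsilon\min(\omega^2,1)$.

Set $a=[b\lambda-\frac23(s-1)]/\Delta$. By (a) and (4.4), the limiting equation is
$$\big(\partial_\theta^2-4+12\,{\rm sech}^2\theta\big)\varphi=a\varphi.\tag{4.5}$$
The nodeless function $\varphi={\rm sech}^3\theta$ solves it with $a=5$, which is therefore the top of the spectrum. We now show that the full problem has the same threshold.

If $a<5$, take $f(\omega)=\mathbf n(\omega)\varphi(\xi)$, cut off at large $|\xi|$ and set to zero on the exceptional set in (a). For small $T$ this gives $k>1$.

If $a>5$, put $\psi=E^{1/2}f$. The second term of (4.4) is at most $\frac23(s-1)E$. Hence
$$\langle f,(|\hat G|^{-2}-R)f\rangle\ge\Delta\langle\psi,(F-U)\psi\rangle,\qquad F(\xi)=\frac{\ell-\frac23(s-1)}\Delta-o(1).$$
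Choose $5<a'<a$ and a large constant $B$. By (a)–(c), for small $T$ we have $F\ge a'$ everywhere. We also have $F\ge a'+\min(4+\xi^2,B)$ outside a set $\mathcal B$ of vanishing length. Bounding the contribution of $\mathcal B$ by its trace gives
$$\|U^{\frac12}F^{-1}U^{\frac12}\|\le\|U^{\frac12}(a'+4+\xi^2)^{-1}U^{\frac12}\|+\frac{12}B+\frac{|\mathcal B|}{2\pi a'}\int U\,d\theta.$$
The first term is below one because $a'>5$. The other two can be made arbitrarily small. Thus $F\ge U$ and $k\le1$.

It follows that $b\lambda(\mu)=5\Delta+\frac23(s-1)+o(\Delta)$. Since $s-1\simeq\alpha\mu^2/2$, this is (4.1). ∎

The slope $b$ cancels from $\lambda_L$. This is why (4.2) has no corrections in $1/S$ beyond those contained in $q_{\rm EA}$. Appendix A also gives $g=S-O(1)$, so $\lambda_L\propto S^{-2}$ at large spin.

The correction made in Sec. 3 is essential here. With the printed kernels, the static rung at $p=0$ is at most $(1-\alpha/6)E$. Since $\ell\ge0$, those kernels would give no growth at all at low $T$.

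### 4.2 Paramagnetic phase of the SY chain

Let $\phi$ be the solution of
$$\dot\phi(t)=-\int_0^t\phi(t-t')^3\phi(t')\,dt',\qquad\phi(0)=1.\tag{4.6}$$
It is the correlator of the quartic SYK model at infinite temperature. Let $k_\infty(\lambda)$ be the scalar version of (3.2), with $R=3\phi^2$ and $G(z)=i\int_0^\infty\phi\,e^{izt}dt$.

**Theorem 2.** *Along any sequence of PM solutions with $S$ bounded and $\mathcal J/T\to0$, the ratio $\lambda(\mu)/\mathcal J$ converges to the solution $\lambda_\infty(\mu)$ of $(1+2s)k_\infty(\lambda_\infty)=3$. In particular,*
$$\lambda_L\simeq c_\infty\tilde J\sqrt{S(S+1)},\qquad1.4<c_\infty\le2\sqrt3.\tag{4.7}$$

The proof is in Appendix C. Published SYK numerics [12] correspond to $c_\infty\approx1.75$.

The theorem gives both the small-$S$ law and the high-temperature plateau. At fixed $T$, the limit $S\to0$ is a weak-coupling limit. By (3.4), maximal chaos at small $S$ requires $T=O(\tilde J\sqrt S)$.

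## 5. Butterfly velocity and energy diffusion

As in Refs. [1,11], the front is controlled by the minimizer $\mu_s$ of $\lambda(\mu)/\mu$. If $\lambda(\mu_s)<2\pi T$, the front is non-maximal and $v_B=\lambda(\mu_s)/\mu_s$.

### 5.1 Butterfly velocity

*Spin glass phase.*— Equation (4.1) gives a minimum at $\mu_s\simeq\sqrt{\lambda_L/D}$, which lies within its range of validity. Convexity of $\lambda(\mu)$ makes this minimum global. Since $\lambda(\mu_s)\simeq2\lambda_L\ll2\pi T$, the front is non-maximal, and
$$v_B\simeq2\sqrt{D\lambda_L}\simeq T\sqrt{\frac{10\pi\alpha\epsilon}{9b}}.\tag{5.1}$$
At fixed $S$ or $\Gamma$, the velocity thus vanishes linearly in $T$.

For weak quantum fluctuations and $T\ll\Omega$, the result is fully explicit:
$$v_B\simeq T\sqrt{\frac{20\pi\alpha}{27S}}\quad(\text{SY},\ S\to\infty),\qquad v_B\simeq\frac{\sqrt{5\pi\alpha}}3\Big(\frac\Gamma{\sqrt3\tilde J}\Big)^{1/4}T\quad(p\text{-spin},\ \Gamma\to0).\tag{5.2}$$
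In the SY chain, $v_B$ falls more slowly with $S$ than $\lambda_L$ does, and $D\simeq2\alpha\tilde JS/3\sqrt3$ grows with $S$.

*Paramagnetic phase.*— In the limit of Theorem 2, $\lambda_\infty(\mu)$ grows faster than linearly (Appendix C). By convexity the minimizers stay bounded, and $\lambda(\mu_s)=O(\mathcal J)\ll T$. The front is again non-maximal, with
$$v_B\simeq\tilde J\sqrt{S(S+1)}\;\min_{\mu>0}\frac{\lambda_\infty(\mu)}\mu.\tag{5.3}$$

### 5.2 Energy diffusion in the glass

Appendix D derives the thermal conductivity and the entropy of a marginal state, per spin and flavor:
$$\kappa=\frac{J'^2}{2T^2}\int(\partial_t|W|^2)^2dt\quad\text{(SY)},\qquad\kappa=\frac{J'^2}{T^2}\int W\dot W^2dt\quad(p\text{-spin}),\tag{5.4}$$
$$\mathcal S=n_f\int\frac{d\omega}{2\pi}\frac{\partial n_B}{\partial T}\big(\vartheta-\sin\vartheta\cos\vartheta\big),\qquad\vartheta=\arg G(\omega+i0).\tag{5.5}$$
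Here $n_B$ is the Bose function. The heat capacity is $C_V=T\,d\mathcal S/dT$.

In reduced units, (5.4) becomes $\kappa\simeq(n_f\alpha/6T^2)\int\dot w^2dt$. The bracket in (5.5) becomes $\frac23(b\omega)^3$. The estimates (A.8) and (A.9) justify taking these limits under the integrals. Using $\int(\partial_\theta\,{\rm sech}^2\theta)^2d\theta=16/15$, we find
$$\kappa\simeq n_f\frac{8\pi^3}{45}\,\alpha b^2T^3,\qquad\mathcal S\simeq n_f\frac{8\pi^3}{45}\,b^3T^3.\tag{5.6}$$

Assuming that the expansion of $\mathcal S$ may be differentiated, $C_V\simeq3\mathcal S$. This agrees with the $T^3$ law found by Schehr [10]. Restoring units,
$$D_E=\frac\kappa{C_V}\simeq\frac{\alpha\Omega}{3b}=D\simeq\frac{v_B^2}{4\lambda_L}.\tag{5.7}$$
The quantity used as a proxy in Ref. [1] is therefore the energy diffusion constant at low temperature. The factor $1/4$ is the one familiar from weakly interacting diffusive metals [13], and it differs from the SYK chain [3].

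## 6. Discussion

In the marginal glass, elastic scattering on the frozen background spreads excitations with a diffusion constant that survives at $T=0$. Inelastic scattering multiplies them at a rate proportional to $T^2$. Together these give a front whose speed is linear in $T$. The SY model has an asymmetric spectrum and first-order dynamics, but at leading order these affect only the slope $b$.

The fits of Ref. [1] cover finite parameter windows and need not be asymptotic. We cannot tell whether the printed kernels were the ones used numerically. Equations (4.2) and (5.1) involve only saddle-point data, so they can be tested without fitting.

We have not obtained asymptotic laws near the glass transition, or in the classical regime $T\gtrsim\Omega$ of the glass. Only the results of Sec. 3 apply there.

## Appendix A. Low-frequency form of the marginal solution

We use reduced units in the deep SG limit, where $\epsilon\le C$ and $\epsilon G(\tau)\le C$. Write $u=G-1$, $u_\pm=(u\pm\bar u)/2$ and $h_\pm=(h\pm\bar h)/2$.

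*Ward identity.*— The imaginary part of (2.5) at $\pm z$ reads
$$(|\hat G|^{-2}-E)\binom{{\rm Im}\,G}{{\rm Im}\,\bar G}=\binom{{\rm Im}\,h}{{\rm Im}\,\bar h}.\tag{A.1}$$
Multiplying by $\mathbf n$ gives the exact formula
$$\ell=\frac{{\rm Im}\,h_++\eta\,{\rm Im}\,h_-}{{\rm Im}\,u_++\frac\eta3\,{\rm Im}\,u_-}.\tag{A.2}$$
Since $|\eta|<1$, on the real axis this implies
$$\ell(\omega)\ge\frac{\min_\pm|\sigma(\pm\omega)|}{\max_\pm|\rho(\pm\omega)|}\ge0.\tag{A.3}$$
The function $1/(1+\ell)=\|\hat GE^{1/2}\|^2$ is subharmonic. Thus $\ell/(1+\ell)$ is superharmonic and nonnegative in the upper half-plane. From $|\hat G|^{-2}\ge E$ we get $|G|^2\le3/2$ and $|G\bar G|\le1$.

*Uniform bounds.*— We have $\int\nu=1$ and $\Pi(\tau)\le CG(\tau)$, so $\Pi(0)\le C$. The large-$z$ expansion gives $\int x^2\nu=2+\Pi(0)$ for SY and $\int x^2\nu=1$ for $p$-spin. For $|\tau|\le\beta/2$, it follows that
$$G(\tau)\le\int\nu(x)(|x|+T)e^{-|x\tau|}dx\le C.\tag{A.4}$$
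In particular $S-g=O(1)$ for SY.

Now telescope the difference between the greater and lesser versions of (2.6). This expresses $\Pi(z)$ as a sum of convolutions of $G(\pm z)$ with measures of total mass $O(\epsilon)$. Hence $|\Pi(z)|\le C\epsilon$.

*Algebraic reduction.*— Put $P=G\bar G=(1+u_+)^2-u_-^2$. The even and odd parts of (2.5) are
$$(1+u_+)(1+P)=(2-h_+)P,\qquad u_-(3-P)=3Ph_-.$$
Eliminating $u_\pm$ gives
$$(1-P)^2=-P\Big[4h_+-h_+^2+9h_-^2\frac{(1+P)^2}{(3-P)^2}\Big].\tag{A.5}$$
Let $H=|h_+|+|h_-|^2$. Since $|P|\le1$ and $u$ is bounded, we always have $|u_\pm|^2\le CH$. For small $H$,
$$u_+^2=-h_+-\tfrac94h_-^2+O(H^{3/2}),\qquad u_-=\tfrac32h_-+O(H).\tag{A.6}$$

*Decay in imaginary time.*— Let $\mathcal N(y)=\int_{-y}^y\nu$. Suppose that $\mathcal N(y)\le Cy^a$ for $T\le y\le1$, which holds for $a=0$. Then (A.4) and (2.6) give
$$G(\tau)\le C(1+|\tau|)^{-1-a},\qquad\Pi(\tau)\le C\epsilon(1+|\tau|)^{-2-2a}.$$
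Integrate $\Pi(\tau)$ against $1-\cos\omega_n\tau$ and $\sin\omega_n\tau$, using Cauchy-Schwarz for the latter. This gives $H(i\omega_n)\le C\omega_n^{2a'}$ for bounded $\omega_n$, with $a'=\min(1,a+\frac13)$.

Since $\mathcal N(\omega_n)\le-2u_+(i\omega_n)\le C\sqrt H$, the exponent improves to $a'$. Three steps reach $a=1$. Evaluating the spectral representation of $\Pi$ at $\tau=\pm1/(2y)$ then yields
$$\int_{|x|\le y}\frac{\sigma(x)}x\max(|x|,T)\,dx\le C\epsilon\min(y^4,1),\qquad y\ge T.\tag{A.7}$$

*Linear spectrum.*— By (A.7), the moments $\gamma_j=\int_{|x|>T}\sigma x^{-j-1}dx$ are $O(\epsilon)$ for $j=1,2$. Define
$$(Z,A)=(1+\gamma_1,\gamma_2)\ \ \text{(SY)},\qquad(Z,A)=(0,1+\gamma_2)\ \ (p\text{-spin}),\qquad b_0^2=A+\tfrac94Z^2.$$
Cauchy-Schwarz gives $\gamma_1^2\le\Pi(0)\gamma_2$. So $A$ and $Z$ cannot both be small, and $c\le b_0\le C$.

Take any scale $\delta\ge T$ with $\delta\to0$. Split the spectral integral as $\Pi=\Pi_<+\Pi_>$ at $|x|=\Lambda=\delta^{3/4}$. For $|z|\le\Lambda/2$, Eq. (A.7) gives
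$$\Pi_>(z)-\Pi_>(0)=[\gamma_1+O(\epsilon\Lambda^2)]z+[\gamma_2+O(\epsilon\Lambda)]z^2+O(\epsilon|z|^3|\ln\Lambda|).$$
The two brackets are real constants. The remainder is real for real $z$, and its derivative is $O(\epsilon|z|^2|\ln\Lambda|)$.

The difference $\Pi_<(z)-\Pi_<(0)$ is $z$ times the Cauchy transform of a measure of mass $O(\Lambda^3)=o(\delta^2)$. For $|z|=O(\delta)$ it is therefore $o(\delta^2)$, uniformly on ${\rm Im}\,z=\delta$. By Kolmogorov's weak-type inequality, the same holds on every lower horizontal line, including the real axis, outside a set of length $o(\delta)$.

With the same exceptions, (A.6) gives
$$u_+=ib_0z+o(\delta),\qquad u_-=\tfrac32Zz+o(\delta).$$
The sign is fixed because $u_+/z$ is the Cauchy transform of the positive measure $(\nu+\bar\nu)/2$. Setting $z=2\pi iT$ shows that $b=b_0+o(1)$. This proves the properties of $b$ stated in Sec. 4.1.

On the real axis, $\pi\nu(\delta x)-b\to0$ in measure. At $z=i\delta$, we get $\int\nu(\delta x)(1+x^2)^{-1}dx-b\to0$. Scheffé's lemma then gives
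$$\int\frac{|\pi\nu(\delta x)-b|}{1+x^2}\,dx\to0.\tag{A.8}$$
For $\delta=T$, this implies $w(Tx)/T\to bx/\sinh(x/2)$ in $L^1$. Fourier transformation gives (4.3).

*Pointwise bound.*— We finally show that, for all real $\omega$,
$$|u(\omega)|\le C(|\omega|+T).\tag{A.9}$$
Only small $\delta=|\omega|+T$ needs proof. Put $\tau=1/(2\delta)$ and $K(x)=xe^{-x\tau}/(1-e^{-\beta x})$. Then
$$K\le C\delta,\qquad|K(x)-K(x')|\le\frac{C\delta\,|x-x'|}{|x|+\delta}.$$
Since $G(z)$ is bounded and $\int\nu=1$, the Cauchy transforms of $\rho(\pm x)K(x)$ are $O(\delta)$.

Apply the product rule to $\partial_t\Pi(\tau+it)$. It expresses $\sigma K$ as a sum of convolutions of those functions with measures of mass $O(\epsilon\delta^2)$. So the Cauchy transform of $\sigma K$ is $O(\epsilon\delta^3)$.

Now split $\Pi$ at $\Lambda=2\delta$. By (A.7), this transform differs from $K(\omega)\Pi_<(\omega)$ by $O(\epsilon\delta^4)$. For $\omega\ge0$ we have $K(\omega)\ge c\delta$, so $\Pi_<(\omega)=O(\epsilon\delta^2)$. For $\omega<0$, use $\beta-\tau$ in place of $\tau$. Thus $H\le C\delta^2$, which proves (A.9).

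## Appendix B. Estimates for the damping function

Here $z=\omega+iy$, where $y=\lambda/2$ is a fixed positive multiple of $\Delta$. In particular $y\ll T$.

*Proof of (a).*— The Fourier transform of $\Pi(\beta/2+it)$ is $\pi\sigma/\sinh(\beta\omega/2)$. Convolution is continuous in $L^1$, and $6\,{\rm sech}^4\theta=(4-\partial_\theta^2)\,{\rm sech}^2\theta$. Therefore
$$\pi\sigma(\omega)=b\omega\Delta(4+\xi^2)+o(T\Delta),$$
locally in $L^1(d\xi)$. Smoothing with the Poisson kernel of width $y$ preserves this relation. By (A.7), frequencies between the window considered and $\Lambda=T^{3/4}$ add only $O(\epsilon y\Lambda^2)=o(T\Delta)$.

Including $\Pi_>$, we obtain, outside a set of vanishing length in $\xi$,
$${\rm Im}\,h_+=A\omega\lambda+b\omega\Delta(4+\xi^2)+o(T\Delta),\qquad{\rm Im}\,h_-=\tfrac12Z\lambda+o(\Delta).$$
The antisymmetric component of $|\hat G|^{-2}\mathbf n=(1+\ell)E\mathbf n$ gives
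$$\eta=3\,{\rm Re}\,u_-+O(|u_\pm|^2)=\tfrac92Z\omega+o(T).$$
The denominator of (A.2) is $b\omega+o(T)$. Since $A+\frac94Z^2=b^2+o(1)$, Eq. (A.2) gives (a).

*Proof of (b).*— On ${\rm Im}\,z=T$, uniformly for bounded $\xi$,
$$\ell=-2\,{\rm Re}\,u_++O(|u_\pm|^2)=2bT+o(T).$$
Apply the minimum principle to $\ell/(1+\ell)$ in the strip $0<{\rm Im}\,z<T$. Seen from height $y$, a sufficiently long segment of the upper edge has harmonic measure $y/T$, up to an arbitrarily small relative error. The function is nonnegative on the rest of the boundary. Hence $\ell\ge2by\,(1-o(1))$.

*Proof of (c).*— By superharmonicity, it suffices to prove the bound for real $|\omega|\ge T$. The first term of (2.6) gives
$$|\sigma(\omega)|\ge\frac\epsilon3\Big|\int_0^\omega\rho(x)\rho(\omega-x)\,dx\Big|.\tag{B.1}$$
Equation (A.8) holds for every sequence of scales $T\le\delta\to0$. So there is a fixed $x_0>0$ such that $|\sigma|\ge c\epsilon|\omega|^3$ for $T\le|\omega|\le x_0$. Equations (A.3) and (A.9) give $\ell\ge c\epsilon\omega^2$ in that range.

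It remains to show $\ell\ge c\epsilon$ for $|\omega|\ge x_0$. Equation (2.5) shows that $|G|\ge c$ on bounded intervals, and that
$$|G|^{-1}\ge|\omega|^d-2-\sqrt{3/2}-C\epsilon.\tag{B.2}$$
There are two cases.

Suppose first that $\epsilon$ stays away from zero. By (A.1), $|\rho|\ge|G|^2|\sigma|$. Iterating this with (B.1) gives $|\sigma|\ge c$ on any fixed interval $x_0\le|\omega|\le X$. For $X$ large, (B.2) covers the rest.

Suppose instead that $\epsilon\to0$. Set $x_1=2.5$ for SY and $x_1=1.9$ for $p$-spin. At $\epsilon=0$ there is no solution with real $G,\bar G$ and $|P|\le1$ for $0<|\omega|\le x_1$:

- For SY, (A.5) reads $(1-P)^2(3-P)^2=-9\omega^2P(1+P)^2$. This forces $P<0$ and $\omega^2\ge27/4$.
- For $p$-spin, $G+1/G=2-\omega^2$ forces $|\omega|\ge2$.

By compactness, $|\rho|+|\bar\rho|\ge c$ for $x_0/4\le|\omega|\le x_1$. Equation (A.1) then bounds each term from below separately. By (B.1), $|\sigma|\ge c\epsilon$ up to $|\omega|=1.8x_1$. Beyond that point, (B.2) gives $|G|^{-1}\ge1.2$, so $\ell\ge0.44$. ∎

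## Appendix C. Proof of Theorem 2

*Convergence of the propagator.*— Equation (3.3) gives $\Sigma(\tau)\le\mathcal J^2\mathcal G(\tau)$. Applying the Dyson equation twice gives, for $0<\tau<\beta$,
$$(\partial_\tau+r)^2\mathcal G=\Sigma+\Sigma*\mathcal G*\Sigma.$$
At the endpoints, the three time arguments in the convolution sum to $\beta$ or $2\beta$. By (3.3), the last term is then at most $\mathcal J^4\beta^2S(S+1)^2$.

Consider the probability measures $\pi_>=\rho(1+n_B)/(S+1)$ and $\pi_<=\rho n_B/S$, in the variable $\zeta=(x-r)/\mathcal J$. Letting $\tau\to0^+$ and $\tau\to\beta^-$ bounds both second moments by $1+\beta^2\mathcal J^2(S+1)^2$. The ratio of the two measures is a constant times $e^{-\beta\mathcal J\zeta}$. Since both are tight, their difference tends to zero in total variation.

Along a subsequence they share a weak limit. It is also the limit of their geometric mean, which gives $W/\sqrt{S(S+1)}$, and of $\rho=(S+1)\pi_>-S\pi_<$. The rescaled spectral function of $\Sigma$ is
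$$(S+1)\,\pi_>*\pi_>*\bar\pi_<-S\,\pi_<*\pi_<*\bar\pi_>.$$
The characteristic function of the limit therefore solves (4.6), with $|\phi|^2\phi$ in place of $\phi^3$. By Gronwall's inequality the solution is unique, and hence real. So the whole sequence converges.

*Convergence of the kernel.*— Shift the two frequency components by $\pm r$ and rescale by $\mathcal J$. The rungs are then uniformly bounded and converge locally uniformly in time. For fixed $\lambda>0$, the ratio of $G$ to its limit tends to one uniformly in frequency.

To control late times, take a smooth bump $\chi$ of width $\delta$ with $\int\chi^2=1$. In (3.2), replace each $f_i(\omega)$ by $\tilde f_i=(\chi^2*|f_i|^2)^{1/2}$. This has three effects:

- The numerator does not decrease, by Cauchy-Schwarz and positivity of the frequency kernel.
- The denominator grows by at most a factor $1+C\delta$, because $\ln|G|$ is uniformly Lipschitz on the line.
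- We have $\int t^2|\tilde f(t)|^2dt\le C\delta^{-2}\|f\|^2$, because $|\tilde f_i'|^2\le\chi'^2*|f_i|^2$.

The supremum can thus be restricted to functions localized in time, with uniformly small error. Hence $k\to(1+2s)k_\infty/3$. Strict monotonicity gives convergence of the roots.

*Bounds on the constant.*— Use the trial function $\phi(t)e^{-\lambda|t|/2}$, whose Fourier transform is $2\,{\rm Im}\,G$. The identity $|G|^{-2}{\rm Im}\,G=\lambda/2+{\rm Im}\,\Sigma$ gives
$$k_\infty(\lambda)\ge\frac{6I}{\lambda+2I},\qquad I=\int_0^\infty\phi^4e^{-\lambda t}dt.$$
The second-moment bound implies $\phi\ge1-t^2/2$. Jensen's inequality on $[0,\sqrt2]$ then gives $I\ge I_0e^{-\lambda/(5I_0)}$, where $I_0=128\sqrt2/315$.

At $\lambda=1.4$ we have $4I>\lambda$, so $c_\infty>1.4$. At large $\lambda$ we have $I\simeq1/\lambda$, so $\lambda_\infty(\mu)\ge ce^{\mu/2}$. Finally, $k_\infty\le12/\lambda^2$ gives $c_\infty\le2\sqrt3$. ∎

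## Appendix D. Thermal conductivity and entropy

*Conductivity.*— We follow the standard treatment of SYK chains; see Ref. [14]. A bond term $A_xB_{x+1}$ carries the energy current $j=\frac12(\dot A_xB_{x+1}-A_x\dot B_{x+1})$. The total current has no overlap with the ladder, because the two bonds adjacent to a dot contribute with opposite signs.

At large $N$, the Kubo formula $\kappa=(2T^2)^{-1}\int\langle j(t)j(0)\rangle dt$ therefore factorizes. Shifting the contour by $\beta/2$ and integrating by parts gives $(2T^2)^{-1}\int\dot W_A\dot W_B\,dt$ for each bond term. The bond covariances are
$$J'^2|W_x|^2|W_{x+1}|^2\quad\text{(SY)},\qquad\tfrac12J'^2\big(W_xW_{x+1}^2+W_x^2W_{x+1}\big)\quad(p\text{-spin}).$$
These give (5.4).

*Entropy.*— The stationary free energy has the form
$$F=\frac{n_f}2T\sum_n(-\ln G+\Sigma G)-\Phi+F_0,$$
where $\Phi$ generates $\Sigma$. At fixed $\rho$, the static part $F_0$ depends on $T$ and $m$ only through $y=\beta m$, in the terms
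$$-\frac{n_f}{2y}\ln\Big(1+\frac{yg}{G_0}\Big)-\frac{\tilde J^2}4\,y\,g^{2+n_f}.$$

Define $\mathcal S=-\partial_TF|_y$ and the complexity $\Xi=y^2\partial_yF$. The energy is $\mathcal U=F+T\mathcal S+\Xi/y$, so $d\mathcal U=T\,d\mathcal S+d\Xi/y$. Marginality fixes $yg/G_0=n_f$ and $\tilde J^2g^{n_f}G_0^2=1/3$. These make $\Xi$ constant, and hence $C_V=T\,d\mathcal S/dT$.

By stationarity, $\mathcal S$ can be evaluated at fixed $\rho$. Each term of $\Phi$ is proportional to
$$\int\prod_i\rho_i(x_i)\,dx_i\;\frac{\prod_i[1+n_B(x_i)]-\prod_in_B(x_i)}{\sum_ix_i}.$$
Differentiating the Bose factors gives $\partial_T\Phi=\frac{n_f}2\int\rho\,\partial_Tn_B\,{\rm Re}\,\Sigma$. This is the known cancellation for two-vertex skeleton diagrams [15]. It leaves
$$\mathcal S=n_f\int\frac{d\omega}{2\pi}\,\partial_Tn_B\,\big[{\rm Im}\ln G-{\rm Im}\,\Sigma\;{\rm Re}\,G\big].$$
Substituting ${\rm Im}\,\Sigma={\rm Im}\,G/|G|^2$ gives (5.5), which has the generalized Beth-Uhlenbeck form [16].
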